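\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Mh}{\widehat{\mathsf{M}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}
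\DeclareMathOperator{\Ind}{Ind}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Equality in the top-heavy theorem]{Contraction formulas and equality in the top-heavy theorem for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the top-heavy theorem, a matroid of rank $k$ has at least as many flats of rank $b$ as of rank $a$ whenever $a<b\le k-a$. We determine all cases of equality. Equality holds precisely when $b=k-a$ and the matroid lies in a modular matroid of rank $k$ and spans all of its flats of rank $a$. For connected matroids and $a\ge2$, the ambient matroid is a projective geometry over a finite field. The case $a=1$ is due to de Bruijn--Erd\H{o}s and Greene. Our main tool is an equivariant single-element contraction formula. As applications, we prove a rigidity theorem for the intersection cohomology module, characterize the extremal matroids by the vanishing of Kazhdan--Lusztig coefficients, and compute their equivariant Kazhdan--Lusztig and $Z$-polynomials.
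\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\M$ be a matroid of rank $k$, and let $W_j(\M)$ be its number of flats of rank $j$. Dowling and Wilson \cite{DW74,DW75} conjectured that
\begin{equation}\label{eq:topheavy}
W_a(\M)\le W_b(\M)\qquad\text{whenever } a\le b\le k-a.
\end{equation}
This \emph{top-heavy} property was proved by Huh and Wang \cite{HW} for realizable matroids, and by Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} in general. The proof in \cite{BHMPW} constructs the intersection cohomology module $\IH(\M)$, which also accounts for the nonnegativity of the Kazhdan--Lusztig (KL) polynomial $P_\M(x)$ and of the $Z$-polynomial $Z_\M(x)$.

The classical instances of \eqref{eq:topheavy} come with a description of the extremal objects. De Bruijn and Erd\H{o}s \cite{dBE} showed that a linear space with as many lines as points is a projective plane or a near-pencil. Greene \cite{Greene} showed that, for $1<b<k$, one has $W_1=W_b$ if and only if $b=k-1$ and $\M$ is modular; see also \cite{Motzkin,BK}. Dowling and Wilson \cite{DW75} proved that modularity is also the equality case of the summed inequality $W_1+\dots+W_a\le W_{k-1}+\dots+W_{k-a}$. Kung \cite{Kung} obtained partial results comparing lines with planes.

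For a single $a\ge 2$, modularity cannot be the whole answer: deleting a point from $\PG(4,q)$ changes neither the number of lines nor the number of planes. The argument of \cite{BHMPW} produces an injective linear map and does not say when it is onto. To our knowledge, the equality cases have not been determined for any $a\ge2$. Our main result determines them all.

\begin{theorem}\label{thm:main}
Let $\M$ be a simple matroid of rank $k$ on $E$, and let $1\le a<b\le k-a$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $W_a(\M)=W_b(\M)$.
\item $b=k-a$, and $\M$ is a restriction of a simple modular matroid $\Mh$ of rank $k$ in which every flat of rank $a$ is spanned by elements of $E$.
\end{enumerate}
When these hold, $\Mh$ can be chosen so that every automorphism of $\M$ extends to it, compatibly with composition. If moreover $\M$ is connected and $a\ge2$, one can take $\Mh=\PG(k-1,q)$ for some prime power $q$.
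\end{theorem}

No representability is assumed. For instance, a connected matroid of rank $5$ with as many lines as planes is automatically representable over a finite field.

The proof starts from a single-element recursion. Braden and Vysogorets \cite{BV} related $P_\M$ and $Z_\M$ to the polynomials of a deletion, and Ferroni, Matherne, and Vecchi \cite{FMV} made their formulas equivariant for the stabilizer of the deleted element. We prove a counterpart for flats and contraction. If a finite group $\Gamma$ acts on $\M$, let $W_\M^\Gamma(x)$ be the polynomial whose coefficient of $x^j$ is the permutation representation on the flats of rank $j$.

\begin{theorem}\label{thm:contraction}
Let $\M$ be a simple matroid of rank $k$, and let $\Gamma$ act on $\M$ fixing an element $e$. Then
\[
W^\Gamma_\M(x)=(1+x)\,W^\Gamma_{\M/e}(x)+R^\Gamma(x),
\]
where the coefficients of $R^\Gamma(x)$ are honest representations, and $[x^a]R^\Gamma$ is isomorphic to a subrepresentation of $[x^b]R^\Gamma$ whenever $a\le b\le k-a$.
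\end{theorem}

Thus the gaps in \eqref{eq:topheavy} can only shrink under contraction. If a gap is zero, then all contractions by flats of rank $a-1$ are modular, and a double count lets us recover the ambient projective space from the hyperplanes of $\M$.

The same method describes equality for arbitrary subspaces of $\IH(\M)$, viewed as a module over the graded M\"obius algebra $\HH(\M)$.

\begin{theorem}\label{thm:rigidity}
Let $\M$ be a simple matroid of rank $k$, let $0\le a<b\le k-a$, and let $X\subseteq\IH^a(\M)$ be a nonzero subspace. Then
\[
\dim\big(\HH^{b-a}(\M)\cdot X\big)>\dim X,
\]
unless $b=k-a$ and $X=\IH^a(\M)$.
\end{theorem}

In Section~\ref{sec:applications} we give two consequences. First, every comparable pair of flats of ranks $a$ and $b$ lies in a Dowling--Wilson matching. Second, equality in \eqref{eq:topheavy} is equivalent to the vanishing of certain KL coefficients. Cheng and Liu \cite{CL} used dense subsets of finite projective geometries to show that KL polynomials need not be unimodal. Our results give a converse of sorts to their construction: for connected matroids, this vanishing \emph{forces} $\M$ to be one of their dense subsets.

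\section{Preliminaries}

We follow \cite{Oxley} for matroid terminology. All matroids are finite and loopless. We write $\cL(\M)$ for the lattice of flats, $\cL^j(\M)$ for the flats of rank $j$, and $W_\M(x)=\sum_jW_j(\M)x^j$. Everything below depends only on $\cL(\M)$, so we identify a contraction $\M/F$ by a flat with its simplification.

\subsection{Modular matroids}\label{sec:modular}

A matroid is \emph{modular} if $\rk F+\rk G=\rk(F\vee G)+\rk(F\cap G)$ for all flats $F,G$. We use the following classical facts; see \cite[Sections~6.1 and~6.9]{Oxley}.
\begin{itemize}
\item Contractions of modular matroids are modular, and a direct sum is modular if and only if its summands are.
\item A simple connected modular matroid is a point, a line, a projective plane, or $\PG(k-1,q)$ with $k\ge4$. In particular, $W_\M(x)$ is palindromic when $\M$ is modular.
\item (Veblen--Young) A finite projective space of rank $k\ge4$ with $q+1\ge3$ points on each line is isomorphic to $\PG(k-1,q)$.
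\end{itemize}

\begin{theorem}[{\cite{Greene}}]\label{thm:greene}
A matroid $\M$ of rank $k\ge3$ satisfies $W_1(\M)=W_{k-1}(\M)$ if and only if it is modular.
\end{theorem}

\subsection{Intersection cohomology}\label{sec:IH}

The graded M\"obius algebra $\HH(\M)$ has a $\Q$-basis $\{y_F\}_{F\in\cL(\M)}$, with $y_F$ in degree $\rk F$. The product $y_Fy_G$ is $y_{F\vee G}$ if $\rk(F\vee G)=\rk F+\rk G$, and zero otherwise. It is generated by the elements $y_e$ for $e\in E$, and $y_e^2=0$. Let $\mm$ be the ideal that they generate.

The algebra $\HH(\M)$ is a subalgebra of the augmented Chow ring $\CH(\M)$ of \cite{semismall}. That ring has additional generators $x_F$, indexed by the proper flats, which satisfy
\begin{equation}\label{eq:chow}
y_e=\sum_{F\not\ni e}x_F,\qquad y_ex_F=0\ \ (e\notin F),\qquad x_Fx_G=0\ \ (F,G\text{ incomparable}).
\end{equation}
Its degree map takes the value $1$ on $x_{F_0}\cdots x_{F_{k-1}}$ for every maximal chain of proper flats. The module $\IH(\M)$ is a graded $\HH(\M)$-submodule with $\HH(\M)\subseteq\IH(\M)\subseteq\CH(\M)$, and $\IH^0(\M)=\Q$. It is convenient to name the structure that it carries.

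\begin{definition}
A \emph{polarized module} of degree $d$ on a finite set $A$ is a finite-dimensional graded $\Q$-vector space $V=\bigoplus_{j=0}^dV^j$, with a symmetric bilinear form $\langle\,,\rangle$ and commuting self-adjoint operators $y_f$ ($f\in A$) of degree one satisfying $y_f^2=0$. We require the following for all $j\le d/2$ and all $\ell=\sum_f c_fy_f$ with every $c_f>0$.
\begin{enumerate}
\item[(PD)] The form is nondegenerate, and pairs $V^j$ only with $V^{d-j}$.
\item[(HL)] The map $\ell^{d-2j}\colon V^j\to V^{d-j}$ is bijective.
\item[(HR)] One has $(-1)^j\langle v,\ell^{d-2j}v\rangle>0$ for every nonzero $v\in V^j$ that is \emph{primitive}, meaning that $\ell^{d-2j+1}v=0$.
\end{enumerate}
A \emph{submodule} is a graded subspace stable under all the $y_f$.
\end{definition}

\begin{theorem}[{\cite[Theorems~1.6 and~1.9, Propositions~1.7 and~1.8, Section~6]{BHMPW}}]\label{thm:IH}
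Let $\M$ be a simple matroid of rank $k$ on $E$, and let $V=\IH(\M)$.
\begin{enumerate}[\normalfont(a)]
\item With the pairing given by the degree map, $V$ is a polarized module of degree $k$ on $E$. Its Hilbert series is $Z_\M(x)$.
\item For $p<k$, the quotient $\mm^pV/\mm^{p+1}V$ vanishes in degrees at least $(k+p)/2$.
\item For $e\in E$, the graded module $V/\ker y_e$ is isomorphic to $\IH(\M/e)$, on which $\HH(\M)$ acts through the natural surjection onto $\HH(\M/e)$.
\end{enumerate}
\end{theorem}

Part (b) holds because the quotient is the sum of the stalks of the modules $\IH(\M/F)$ with $\rk F=p$, shifted by $p$, and each stalk lies in degrees below $(k-p)/2$. Applying it for $p=0,\dots,k-2a$ gives
\begin{equation}\label{eq:generation}
\IH^{k-a}(\M)=\HH^{k-2a+1}(\M)\cdot\IH^{a-1}(\M)\qquad(1\le a\le k/2).
\end{equation}

\subsection{Equivariant KL and $Z$-polynomials}\label{sec:KL}

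Let $\Gamma$ act on $\M$. The polynomials $P^\Gamma_\M(x)$ and $Z^\Gamma_\M(x)$ of \cite{GPY,PXY} have virtual representations as coefficients, and three conditions determine them; see \cite[Section~2.1]{FMV}. In rank zero, $P^\Gamma_\M$ is the trivial representation. In rank $k>0$, its degree is less than $k/2$. Finally,
\[
Z^\Gamma_\M(x)=\sum_{[F]\in\cL(\M)/\Gamma}x^{\rk F}\Ind_{\Gamma_F}^\Gamma P^{\Gamma_F}_{\M/F}(x)
\]
is palindromic of degree $k$, where $\Gamma_F$ is the stabilizer of $F$. All coefficients are honest representations by \cite[Theorem~1.3]{BHMPW}. The trivial group gives $P_\M(x)$ and $Z_\M(x)$.

\section{Equivariant contraction formula}\label{sec:contraction}

The next lemma is an instance of the descent lemma of Cattani, Kaplan, and Schmid \cite{CKS}, and of the relative Lefschetz theorems of Amini, Huh, and Larson \cite{AHL}. Since our operators square to zero, it has a short direct proof, which we include.

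\begin{lemma}\label{lem:split}
Let $V$ be a polarized module of degree $d$ on $A$, let $e\in A$, and write $y=y_e$. Then
\begin{itemize}
\item $U=V/\ker y$, with the form $\langle u,yu'\rangle$, is polarized of degree $d-1$ on $A\smallsetminus\{e\}$;
\item $K=\ker y/yV$, with the induced form, is polarized of degree $d$ on $A\smallsetminus\{e\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Both modules satisfy (PD) because $\ker y=(yV)^\perp$. The operator $y$ is zero on both. So it suffices to fix a positive combination $\ell$ of all the $y_f$, $f\in A$, and check (HL) and (HR) for it. By (PD), it is enough to prove injectivity in (HL). Given $j\le d/2$, write $m=d-2j$.

\emph{(HL) for $U$.} Let $m\ge1$, and let $v\in V^j$ satisfy $y\ell^{m-1}v=0$. If $m=1$, then $yv=0$. If $m\ge2$, then $yv\in V^{j+1}$ is primitive, and $\langle yv,\ell^{m-2}yv\rangle=0$ because $y^2=0$. Hence $yv=0$ by (HR) for $V$.

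We record a consequence:
\begin{equation}\label{eq:lift}
\text{if $v\in V^j$ and $\ell^{m+1}v\in yV$, then $v+yV^{j-1}$ contains a primitive element.}
\end{equation}
This is trivial for $j=0$. Otherwise $\ell^{m+1}\colon U^{j-1}\to U^{d-j}$ is onto, so $\ell^{m+1}v=\ell^{m+1}yu$ for some $u$, and $v-yu$ is primitive.

\emph{(HL) and (HR) for $K$.} By \eqref{eq:lift}, every primitive class in $K^j$ has a representative $v\in\ker y$ that is primitive in $V$. Hence (HR) for $K$ follows from (HR) for $V$. If the class is killed by $\ell^m$, then $\ell^mv\in yV$. It follows that $\langle v,\ell^mv\rangle=0$, and so $v=0$.

\emph{(HR) for $U$.} Let $m\ge1$, and let $v\in V^j$ represent a primitive class of $U$, so that $y\ell^mv=0$. Then $\ell^{m+1}v\in\ker y$. The map $\ell^{m+2}\colon K^{j-1}\to K^{d-j+1}$ is onto, so after changing $v$ by an element of $\ker y$ we have $\ell^{m+1}v\in yV$. By \eqref{eq:lift} we may further assume that $\ell^{m+1}v=0$. Then $v$ is primitive for $\ell+ty$ for every $t>0$, and therefore
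\[
0\le(-1)^j\langle v,(\ell+ty)^mv\rangle=(-1)^j\langle v,\ell^mv\rangle+mt\,(-1)^j\langle v,y\ell^{m-1}v\rangle .
\]
Letting $t$ grow shows that the Hodge--Riemann form of $U$ is positive semidefinite on primitive classes. It is nondegenerate there by (HL) and the orthogonality of the Lefschetz decomposition. Hence it is positive definite.
\end{proof}

\begin{lemma}\label{lem:saturated}
For every $e\in E$ we have $\HH(\M)\cap y_e\IH(\M)=y_e\HH(\M)$.
\end{lemma}

\begin{proof}
Let $F_0\subset\dots\subset F_{k-1}$ be a maximal chain of proper flats. For $i\ge1$, choose $f\in F_i\smallsetminus F_{i-1}$, write $y_{F_i}=y_{F_{i-1}}y_f$, and expand $y_f$ by \eqref{eq:chow}. This gives $y_{F_i}x_{F_i}=y_{F_{i-1}}x_{F_{i-1}}x_{F_i}$. Consequently $y_{F_i}x_{F_i}\cdots x_{F_{k-1}}$ has degree $1$ for every $i$. In particular, $x_Fy_F\ne0$ for every proper flat $F$.

Now suppose that $\alpha=\sum_{\rk G=j}\alpha_Gy_G$ lies in $y_e\IH(\M)$, and let $F$ be a flat of rank $j$ not containing $e$. By \eqref{eq:chow}, $0=x_F\alpha=\alpha_Fx_Fy_F$. Hence $\alpha$ involves only flats containing $e$, and the corresponding $y_G$ span $y_e\HH(\M)$.
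\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Consider the $\Gamma$-stable filtration $y_e\HH(\M)\subseteq\Ann(y_e)\subseteq\HH(\M)$. The ideal $y_e\HH(\M)$ has a basis indexed by the flats containing $e$, so its graded character is $xW^\Gamma_{\M/e}(x)$. Multiplication by $y_e$ identifies $\HH(\M)/\Ann(y_e)$ with this ideal, up to a shift by one. Therefore $R^\Gamma(x)$ is the graded character of $R=\Ann(y_e)/y_e\HH(\M)$.

By Lemma~\ref{lem:saturated}, $R$ is a submodule of the module $K$ that Lemma~\ref{lem:split} attaches to $\IH(\M)$. Let $\ell=\sum_{f\ne e}y_f$. By (HL) for $K$, the map $\ell^{b-a}\colon R^a\to R^b$ is injective for $a\le b\le k-a$. It is $\Gamma$-equivariant because $\ell$ is invariant.
\end{proof}

Call a polynomial $f$ \emph{top-heavy of degree $d$} if its coefficients are nonnegative and $f_a\le f_b$ whenever $a\le b\le d-a$.

\begin{corollary}\label{cor:iterate}
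Let $F$ be a flat of rank $r$ in a matroid $\M$ of rank $k$. Then $W_\M(x)-(1+x)^rW_{\M/F}(x)$ is top-heavy of degree $k$. Moreover, for $r\le a<b\le k-a$,
\begin{equation}\label{eq:gap}
W_b(\M)-W_a(\M)\ \ge\ W_b(\M/F)-W_{a-r}(\M/F)\ \ge\ 0.
\end{equation}
\end{corollary}

\begin{proof}
Let $f$ be top-heavy of degree $k-1$, and put $g=(1+x)f$. For $a<b\le k-a$,
\[
g_b-g_a=(f_b-f_{a-1})+(f_{b-1}-f_a)\ \ge\ f_b-f_{a-1}\ \ge\ 0.
\]
Both assertions follow from this, \eqref{eq:topheavy}, and Theorem~\ref{thm:contraction}, by induction on $r$.
\end{proof}

\begin{remark}
Taking $F$ of corank $3$ gives, for $1\le a<k/2$,
\[
W_{k-a}(\M)-W_a(\M)\ \ge\ \left(\binom{k-3}{a-1}-\binom{k-3}{a-2}\right)\big(W_2(\M/F)-W_1(\M/F)\big).
\]
This is an equality when $\M$ is the direct sum of a matroid of rank $3$ and a Boolean matroid on $F$.
\end{remark}

\section{Equality in the top-heavy theorem}\label{sec:equality}

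\subsection{The connected case}

We first show that local modularity preserves connectivity under contraction.

\begin{lemma}\label{lem:connected}
Let $\M$ be a simple connected matroid whose contractions by flats of corank $3$ are all modular. Then $\M/F$ is connected for every proper flat $F$.
\end{lemma}

\begin{proof}
The hypothesis on corank $3$ passes to contractions, so by induction it suffices to treat $F=\{e\}$. Suppose that $\M/e$ is disconnected. Then $\M$ is the parallel connection at $e$ of two simple connected matroids $\M_1,\M_2$ of rank at least $2$ \cite[Section~7.1]{Oxley}.

Choose a circuit of $\M_i$ containing $e$, and two further elements $f_i,g_i$ of it. Extend this circuit, with $e$ removed, to a basis $I_i\sqcup\{f_i,g_i\}$ of $\M_i$. Then $\M_i/I_i$ has rank $2$, and $e,f_i,g_i$ are distinct points of it. Contracting the closure of $I_1\cup I_2$ in $\M$ therefore gives a matroid of rank $3$ whose points all lie on two lines through $e$. In this matroid the lines $\{f_1,f_2\}$ and $\{g_1,g_2\}$ are disjoint. So it is not modular, a contradiction.
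\end{proof}

\begin{lemma}\label{lem:local}
If $1\le a<k/2$ and $W_a(\M)=W_{k-a}(\M)$, then $\M/F$ is modular for every flat $F$ of rank at least $a-1$.
\end{lemma}

\begin{proof}
It suffices to treat $\rk F=a-1$. Then $\M/F$ has rank $k-a+1\ge3$, and \eqref{eq:gap} gives $W_{k-a}(\M/F)=W_1(\M/F)$. Apply Theorem~\ref{thm:greene}.
\end{proof}

The double count in the next proof is modelled on the classical proofs of the de Bruijn--Erd\H{o}s theorem. Embedding theorems for locally projective geometries go back to Wille \cite{Wille} and Kantor \cite{Kantor}. We will not need them, because equality allows us to write down the dual space directly.

\begin{proposition}\label{prop:connected}
Let $\M$ be simple and connected of rank $k$, let $2\le a<k/2$, and suppose that $W_a(\M)=W_{k-a}(\M)$. Then $\M$ is a restriction of a projective geometry $\Mh\cong\PG(k-1,q)$, canonically attached to $\M$, in which every subspace of rank $a$ is spanned by elements of $E$.
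\end{proposition}

\begin{proof}
\emph{Step 1: the order $q$.} Let $F$ be a flat of rank $a-1$. By Lemmas~\ref{lem:local} and~\ref{lem:connected}, the matroid $\M/F$ is modular and connected. Its rank is $k-a+1\ge4$, so it is $\PG(k-a,q_F)$ for some $q_F$. Every flat of corank $2$ containing $F$ lies in exactly $q_F+1$ hyperplanes.

If two flats $F,F'$ of rank $a-1$ have a join of rank $a$, then they lie in a common flat of corank $2$, and so $q_F=q_{F'}$. By the exchange property, any two flats of rank $a-1$ are linked by a sequence of such pairs. Hence $q_F=q$ does not depend on $F$. For every flat $F$ of rank at least $a-1$, the lattice $\cL(\M/F)$ is thus the subspace lattice of $\mathbb{F}_q^{\,k-\rk F}$.

\emph{Step 2: a double count.} Put $\nu=\qbin{k-a}{a}$. By Step 1, each flat of rank $a$ lies in exactly $\qbin{k-a}{k-2a}=\nu$ flats of rank $k-a$.

Let $G$ be a flat of rank $k-a$. Call a flat $F$ a \emph{complement} of $G$ if $\rk F=a$ and $F\vee G=E$; complements always exist. For such an $F$, contracting $F$ does not change the ranks of subsets of $G$. So $G$ becomes a set of points in $\M/F\cong\PG(k-a-1,q)$. The flats of rank $a$ inside $G$ correspond to the subspaces of rank $a$ spanned by points of this set, and hence there are at most $\nu$ of them.

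Counting incident pairs gives $\nu W_a(\M)\le\nu W_{k-a}(\M)$. Since equality holds, every $G$ contains exactly $\nu$ flats of rank $a$. A subspace of larger rank is the sum of its subspaces of rank $a$. We conclude that, for every $G$ and every complement $F$,
\begin{equation}\label{eq:full}
\text{each subspace of $\M/F$ of rank at least $a$ is spanned by points of $G$.}
\end{equation}

\emph{Step 3: intersections of hyperplanes.} Let $G$ be a flat of corank at most $a$, and let $H$ be a hyperplane not containing $G$. We claim that $\rk(G\cap H)=\rk G-1$.

Suppose first that $\rk G=k-a$. Extending a basis of $G$ by elements of $H$ produces a complement $F\subseteq H$. The hyperplane of $\M/F$ corresponding to $H$ has rank $k-a-1\ge a$. By \eqref{eq:full} it is spanned by points of $G$, and these points lie in $H$. This proves the claim in this case.

In general, $G$ contains a flat of rank $k-a$ that is not contained in $H$. Hence $\rk(G\cap H)\ge k-a-1\ge a-1$. The contraction by $G\cap H$ is then modular, and the claim follows. By induction we obtain:
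\begin{equation}\label{eq:meet}
\text{for $j\le a+1$, any $j$ hyperplanes meet in a flat of corank at most $j$.}
\end{equation}

\emph{Step 4: the dual space.} Let $\Pi$ be the set of hyperplanes of $\M$. For a flat $F$, let $\Pi_F$ be the set of hyperplanes containing $F$. Call $\Pi_L$ a \emph{line} of $\Pi$ when $L$ has corank $2$. Each line has $q+1\ge3$ points. By \eqref{eq:meet}, two distinct points of $\Pi$ lie on exactly one line. Each $\Pi_F$ is a subspace, meaning that it contains the line through any two of its points.

Since $a\ge2$, \eqref{eq:meet} shows that three non-collinear points lie in $\Pi_T$ for a flat $T$ of corank $3$. This subspace is a projective plane, namely the dual of $\M/T$. Hence the Veblen--Young axiom holds, and $\Pi$ is a projective space.

Suppose that $F$ covers $F'$ in $\cL(\M)$. Then $\Pi_F$ is a proper subspace of $\Pi_{F'}$. It meets every line $\Pi_L\subseteq\Pi_{F'}$, because $F'\subseteq L$ implies $\rk(L\vee F)\le k-1$. So $\Pi_F$ is a hyperplane of $\Pi_{F'}$. Starting from $\Pi_E=\varnothing$, we find that $\Pi_F$ has rank $k-\rk F$ for every flat $F$. In particular, $\Pi=\Pi_\varnothing$ has rank $k\ge5$, and thus $\Pi\cong\PG(k-1,q)$.

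\emph{Step 5: the embedding.} Let $\Mh$ be the projective space dual to $\Pi$, and send $e\in E$ to the point $\Pi_{\{e\}}$ of $\Mh$. For $X\subseteq E$, the intersection of the $\Pi_{\{e\}}$ over $e\in X$ is $\Pi_{\mathrm{cl}(X)}$, which has corank $\rk X$. Hence this map preserves ranks, and it exhibits $\M$ as a restriction of $\Mh$.

A subspace of $\Pi$ of rank $a$ is spanned by $a$ hyperplanes of $\M$. By \eqref{eq:meet}, their intersection $G$ has corank at most $a$, so the subspace equals $\Pi_G$. Therefore
\[
W_a(\M)=W_{k-a}(\M)=\qbin{k}{a}.
\]
Distinct flats of $\M$ span distinct subspaces of $\Mh$, so every subspace of rank $a$ is spanned by a flat of $\M$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii). Every flat of $\Mh$ of rank at least $a$ is a join of flats of rank $a$, and hence is spanned by elements of $E$. Thus $W_j(\M)=W_j(\Mh)$ for $j\ge a$. Since $W_{\Mh}(x)$ is palindromic, (i) follows.

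Assume (i). Applying \eqref{eq:gap} to a flat $F$ of rank $a$ gives $W_b(\M/F)=1$. The matroid $\M/F$ has rank $k-a$ and $b>0$, so this forces $b=k-a$.

If $\M$ is modular, take $\Mh=\M$. When it is also connected and $a\ge2$, its rank is at least $5$, so it is some $\PG(k-1,q)$.

Otherwise write $\M=\A\oplus\B$, where $\A$ is a non-modular connected component, and put $r=\rk\B$. If $r\ge a-1$, then contracting $\B$ contradicts Lemma~\ref{lem:local}. Hence $r\le a-2$. If $\B$ were not modular, the same argument would give $\rk\A\le a-2$, which is impossible since $k>2a$. So $\B$ is modular, and $\A$ is the only non-modular component.

Put $a'=a-r\ge2$. Then $\rk\A-a'=k-a>a'$. Applying \eqref{eq:gap} to the ground set of $\B$ gives $W_{a'}(\A)=W_{\rk\A-a'}(\A)$. Proposition~\ref{prop:connected} now provides a projective geometry $\widehat\A$ in which $\A$ spans every subspace of rank at least $a'$. Set $\Mh=\widehat\A\oplus\B$. A flat of $\Mh$ of rank $a$ meets $\widehat\A$ in rank at least $a'$, so it is spanned by elements of $E$. Finally, automorphisms of $\M$ preserve $\A$, and $\widehat\A$ is canonically attached to $\A$.
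\end{proof}

\begin{example}
A subspace of rank $a$ in $\PG(k-1,q)$ fails to be spanned by the complement of a set $D$ exactly when $D$ contains all of its points outside some hyperplane of it. Hence, for $2\le a<k/2$, the simple connected matroids with $W_a=W_{k-a}$ are the matroids $\PG(k-1,q)\smallsetminus D$ in which $D$ contains no copy of $\mathrm{AG}(a-1,q)$. Three cases are familiar.
\begin{itemize}
\item For $a=2$ and $q=2$, the set $D$ has at most one point.
\item For $a=2$ and $q=3$, the set $D$ is a cap: no three of its points are collinear.
\item For $a=3$ and $q=2$, the set $D$ is a Sidon set: no four of its vectors sum to zero.
\end{itemize}
\end{example}

\begin{remark}
By the proof, an extremal matroid either has a projective plane as a contraction or is a direct sum of points and lines. For matroids realizable in characteristic zero, only the second possibility occurs.
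\end{remark}

\section{Applications: rigidity and Kazhdan--Lusztig polynomials}\label{sec:applications}

\subsection{Rigidity of intersection cohomology}

Let $N$ be a submodule of a polarized module $V$, and use the notation of Lemma~\ref{lem:split}. Define submodules $N_+,N_-\subseteq U$ and $N_0\subseteq K$ as the images of
\[
N,\qquad\{v\in V: yv\in N\},\qquad N\cap\ker y,
\]
respectively. Each is an increasing function of $N$, and $N_+\subseteq N_-$. The filtration $N\cap yV\subseteq N\cap\ker y\subseteq N$ gives
\begin{equation}\label{eq:hilb}
\Hilb N=\Hilb N_++x\Hilb N_-+\Hilb N_0 .
\end{equation}
We iterate this decomposition, in the spirit of the iterated homology of Duval and Rose \cite{DR}.

\begin{lemma}\label{lem:boolean}
Let $V$ be polarized of degree $d$ on an ordered set $A$, and let $N$ be a submodule. There are integers $n(S,T)\ge0$, indexed by $T\subseteq S\subseteq A$ with $|S|\equiv d\pmod 2$, that are weakly increasing in $T$ and satisfy
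\[
\Hilb N=\sum_{S,T}n(S,T)\,x^{(d-|S|)/2+|T|}.
\]
If $e$ is the first element of $A$, then the terms with $e\in S\smallsetminus T$ sum to $\Hilb N_+$, and those with $e\in T$ sum to $x\Hilb N_-$.
\end{lemma}

\begin{proof}
We construct $n=n_N$ by induction on $|A|$, so that it is also weakly increasing in $N$. If $A=\varnothing$, then (HL) says that $V$ is concentrated in degree $d/2$, and we put $n_N(\varnothing,\varnothing)=\dim N$. Otherwise, using Lemma~\ref{lem:split}, put
\[
n_N(S,T)=\begin{cases}
n_{N_0}(S,T)&\text{if } e\notin S,\\
n_{N_+}(S\smallsetminus e,T)&\text{if } e\in S\smallsetminus T,\\
n_{N_-}(S\smallsetminus e,T\smallsetminus e)&\text{if } e\in T.
\end{cases}
\]
The formulas follow from \eqref{eq:hilb}. Monotonicity in $N$ is inherited from the three pieces. Monotonicity in $T$ follows by induction together with $N_+\subseteq N_-$.
\end{proof}

\begin{lemma}\label{lem:tight}
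Let $V$ be polarized of degree $d$ on $A$, and let $0\le a<b\le d-a$. Suppose that a submodule $N$ satisfies $\dim N^a=\dim N^b>0$. Then $b=d-a$, and for every $e\in A$,
\[
N_+^a=N_-^a\qquad\text{and}\qquad\dim N_-^{a-1}=\dim N_+^{d-a}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:boolean} with $e$ first. For fixed $S$, put $p=a-(d-|S|)/2$ and $p'=p+b-a$. The contributions of $S$ to $\dim N^a$ and $\dim N^b$ are the sums of $n(S,T)$ over $|T|=p$ and $|T|=p'$, respectively.

If $p<0$, the first sum is empty. If $p\ge0$, then $p<p'\le|S|-p$. The average of $n(S,T)$ over $|T|=p$ is at most its average over $|T|=p'$. Also $\binom{|S|}{p}\le\binom{|S|}{p'}$, with strict inequality unless $b=d-a$. So for every $S$ the first sum is at most the second, and the two must be equal. Since $N^a\ne0$, we get $b=d-a$.

When $p\ge0$, equality of the averages gives $n(S,T)=n(S,T')$ whenever $T\subset T'$ have sizes $p$ and $p'=|S|-p$. The inclusion graph between these two levels is connected. Hence $n(S,T)$ equals a constant $c_S$ for $p\le|T|\le|S|-p$. Summing over the sets $S\ni e$ with $p\ge0$, we obtain
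\[
\dim N_+^a=\sum_S\binom{|S|-1}{p}c_S=\dim N_-^a,\qquad
\dim N_-^{a-1}=\sum_S\binom{|S|-1}{p-1}c_S=\dim N_+^{d-a}.
\]
Since $N_+\subseteq N_-$, the first equality gives $N_+^a=N_-^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Write $V=\IH(\M)$ and $\HH=\HH(\M)$, and let $N$ be the submodule generated by $X$. By (HL), $\dim N^b\ge\dim X$. Suppose that equality holds. Lemma~\ref{lem:tight} gives $b=k-a$. Put $m=k-2a$. We show that $X=V^a$ by induction on $a$, for all matroids at once. The case $a=0$ is clear, so let $a\ge1$.

Fix $e\in E$. By Theorem~\ref{thm:IH}(c), $U\cong\IH(\M/e)$. Let $X'=N_-^{a-1}\subseteq U^{a-1}$. By Lemma~\ref{lem:tight}, $\HH^1X'\subseteq N_-^a=N_+^a$, and therefore
\[
\HH^{m+1}X'\subseteq N_+^{k-a},\qquad\text{where }\dim N_+^{k-a}=\dim X'.
\]
The induction hypothesis for $\M/e$, in degrees $a-1$ and $k-a$, shows that $X'=U^{a-1}$ or $X'=0$. In the second case $N_+^{k-a}=0$ as well. So every $e$ satisfies one of the conditions
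\[
\text{(A)}\ \ y_eV^{a-1}\subseteq X,\qquad\qquad\text{(B)}\ \ y_eN^{k-a}=0.
\]

Suppose that some $e$ satisfies (A). Then $y_F\in N^{k-a}$ for every flat $F$ of rank $k-a$ containing $e$. Given $f\ne e$, a basis containing $e$ and $f$ provides such a flat with $f\notin F$. Then $y_fy_F\ne0$, so $f$ fails (B) and must satisfy (A). Thus $\HH^1V^{a-1}\subseteq X$, and \eqref{eq:generation} gives $N^{k-a}=V^{k-a}$. Comparing dimensions, $X=V^a$.

Otherwise every element satisfies (B), so $\HH^{m+1}X=0$. Then $X$ is orthogonal to $\HH^{m+1}V^{a-1}$, which is $V^{k-a}$ by \eqref{eq:generation}. This contradicts (PD).
\end{proof}

\begin{corollary}
Let $0\le a<b\le k-a$. Every nonempty proper subfamily $\mathcal A\subsetneq\cL^a(\M)$ lies below more than $|\mathcal A|$ flats of rank $b$. Consequently, for any flats $F_0\subseteq G_0$ of ranks $a$ and $b$, there is an injection $\iota\colon\cL^a(\M)\to\cL^b(\M)$ with $F\subseteq\iota(F)$ for all $F$ and $\iota(F_0)=G_0$.
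\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:rigidity} to the span of $\{y_F:F\in\mathcal A\}$. The strict inequality shows that Hall's condition still holds after $F_0$ and $G_0$ are removed.
\end{proof}

\begin{remark}
For $N=V$ we have $N_+=N_-$ at every step of Lemma~\ref{lem:boolean}, so $n(S,T)$ does not depend on $T$. The Hilbert series of any polarized module is therefore $\gamma$-positive. For $Z_\M(x)$ this recovers \cite[Theorem~4.7]{FMSV}.

The construction depends on an ordering, and it cannot be made equivariant. Indeed, the question that closes \cite[Section~3]{FMV}, whether $Z_{\U_{k,n}}$ is equivariantly $\gamma$-positive for $\mathfrak S_{n-k+1}$, has a negative answer for $k=4$ and $n\ge9$. Let $\Omega_j$ be the permutation representation of $\mathfrak S_n$ on $j$-subsets, and let $V_\lambda$ be the Specht module. The top $\gamma$-coefficient of $Z^{\mathfrak S_n}_{\U_{4,n}}$ is
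\[
\Omega_2+\Ind_{\mathfrak S_{n-1}}^{\mathfrak S_n}V_{[n-3,2]}-2\Omega_3+2\Omega_0=V_{[n]}-V_{[n-1,1]}-V_{[n-3,3]}+V_{[n-3,2,1]}.
\]
By the branching rule, its restriction to $\mathfrak S_{n-3}$ contains $V_{[n-6,3]}$ with multiplicity $-1$.
\end{remark}

\subsection{KL polynomials of the extremal matroids}

The non-equivariant form of the last assertion below, for subsets of $\PG(k-1,q)$, is due to Cheng and Liu \cite[Theorem~1.1]{CL}. We follow their argument for that part.

\begin{theorem}\label{thm:KL}
Let $\M$ be a simple matroid of rank $k$, and let $1\le a<k/2$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $W_a(\M)=W_{k-a}(\M)$.
\item $\IH^a(\M)=\HH^a(\M)$.
\item $[x^j]P_{\M/F}(x)=0$ for all $1\le j\le a$ and all flats $F$ of rank $a-j$.
\end{enumerate}
Suppose that they hold, let $\Gamma$ act on $\M$, and let $\Mh$ be as in Theorem~\ref{thm:main}. Then $[x^j]Z^\Gamma_\M(x)$ is the permutation representation on $\cL^j(\Mh)$, and $[x^j]P^\Gamma_\M(x)$ is the permutation representation on the flats in $\cL^j(\Mh)$ that are disjoint from $E$.
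\end{theorem}

\begin{proof}
Theorem~\ref{thm:rigidity} with $X=\HH^a(\M)$ shows that (i) implies (ii). The converse follows from $W_a\le W_{k-a}\le\dim\IH^{k-a}(\M)=\dim\IH^a(\M)$. Conditions (ii) and (iii) are equivalent because
\[
\dim\IH^a(\M)=[x^a]Z_\M(x)=W_a(\M)+\sum_{j=1}^a\ \sum_{\rk F=a-j}[x^j]P_{\M/F}(x),
\]
and all the terms are nonnegative.

For a flat $F$ of $\M$, let $C_F(x)$ be the graded permutation representation of $\Gamma_F$ on the flats $T$ of $\Mh$ with $T\cap E=F$, where $T$ has degree $\rk T-\rk F$. Any such $T$ other than the span of $F$ is not spanned by elements of $E$, so it has rank less than $a$. Hence $\deg C_F<(k-\rk F)/2$ when $F\ne E$, and $C_E$ is trivial.

Substitute the $C_G$, for $G\supseteq F$, into the formula of Section~\ref{sec:KL} for $Z^{\Gamma_F}_{\M/F}$. The result is the graded permutation representation on all flats of $\Mh$ containing $F$. These flats form a modular lattice, so the dimensions are palindromic. The representations are then palindromic too, by the equivariant top-heavy theorem \cite[Theorem~1.1(3)]{BHMPW}. By descending induction on $F$, for all groups at once, uniqueness gives $C_F=P^{\Gamma_F}_{\M/F}$. Take $F=\varnothing$.
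\end{proof}

Let $\kappa(\M)$ be the least number of hyperplanes of $\M$ with empty intersection. For a connected extremal matroid, Theorem~\ref{thm:KL} shows that $\deg P_\M$ is the largest rank of a subspace of $\Mh$ missing $E$, which equals $k-\kappa(\M)$. This suggests a question that we leave open.

\begin{question}
Does every connected matroid $\M$ of rank $k\ge1$ satisfy
\[
\deg P_\M(x)=\min\left\{k-\kappa(\M),\ \left\lfloor\tfrac{k-1}{2}\right\rfloor\right\}?
\]
\end{question}

\end{document}
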